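# Relative approximate tightness and sharp crossing criteria for random curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abuzaid proved that approximate tightness is equivalent to asymptotic tightness. He deduced an annulus-crossing criterion for precompactness of random curves, assuming local path-connectedness and a containment condition. We extend his tightness theorem to a version relative to a map, which also covers precompact sequences that are not asymptotically tight. This gives a necessary and sufficient criterion for random curves and curve collections in every metric space. We then show that crossing estimates can fail only along a random continuum. Consequently they need only be checked on a set meeting every nondegenerate continuum. We also determine, for every compact metric space, which polynomial decay rates imply precompactness. On every compact surface with a length metric, including the Brownian sphere, the rate $o(r)$ suffices and $O(r)$ does not.

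## 1. Introduction

### 1.1 Notation

We write $B(x,r)$ and $\bar B(x,r)$ for open and closed balls, and $A^\delta$ for the open $\delta$-neighbourhood of $A$. The nonempty compact subsets of $X$, with the Hausdorff metric $d_H$, form the space $\mathcal K(X)$. It is compact, or complete, when $X$ is. A space is *proper* if its closed balls are compact. A *continuum* will mean a compact connected set with more than one point.

A *law* is a Borel probability measure. It is *separable* if it is carried by a closed separable set. A sequence of laws is *precompact* if every subsequence has a further subsequence converging weakly to a separable law. A family is precompact if every sequence in it is. Separability of the limit is automatic when the laws themselves are separable.

A sequence $(\mu_n)$ is *asymptotically tight* if for each $\varepsilon>0$ there is a compact $K$ such that $\liminf\mu_n(G)\ge1-\varepsilon$ for all open $G\supset K$. By the Prokhorov–Le Cam theorem, such a sequence has a subsequence converging to a tight law [VW, Theorem 1.3.9].

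Let $\mathcal P(X)$ be the space of continuous curves $[0,1]\to X$, with the uniform distance minimized over increasing reparametrizations. Curves at distance zero are identified. Write $|\gamma|$ for the image of $\gamma$, and put $w(\gamma)=\frac12\operatorname{diam}|\gamma|$. The function $w$ is 1-Lipschitz.

Let $\mathfrak P(X)$ be the space of multisets of nonconstant curves having only finitely many members with $w>\delta$, for each $\delta>0$. The distance between two collections is the infimum of those $\delta$ for which some partial matching has matched curves within $\delta$ and unmatched curves with $w\le\delta$. This is within a factor 2 of the distance used in [A].

Throughout, $\mathbf P$ is either $\mathcal P(X)$ or $\mathfrak P(X)$, its elements are denoted $\Gamma$, and $M$ is a family or a sequence of laws on $\mathbf P$.

For $0<r<R$, a *crossing* of $(x,r,R)$ is a compact time interval on which a curve meets both $\bar B(x,r)$ and $X\setminus B(x,R)$. Let $N_{x,r,R}(\Gamma)$ be the largest number of crossings with disjoint interiors, summed over the curves of $\Gamma$. It is finite by uniform continuity, and it equals the number of minimal crossings counted in [A]. Put
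$$q(x,r,R)=q_M(x,r,R)=\lim_{k\to\infty}\ \sup_{\mu\in M}\mu[N_{x,r,R}\ge k].$$
As in [A], $M$ is *regular* if $q\equiv0$. It is *weakly regular at $x$* if for every $R$ there is $r<R$ with $q(x,r,R)=0$.

### 1.2 Previous results

Aizenman and Burchard [AB] proved tightness in compact subsets of $\mathbb R^d$ under uniform bounds $\mu[N_{x,r,R}\ge k]\le K_k(r/R)^{\lambda_k}$ with $\lambda_k\to\infty$. Kemppainen and Smirnov [KS] gave a planar criterion adapted to Loewner evolutions. To our knowledge, the best general results are the following three theorems of Abuzaid.

* **[A, Theorem 1.2].** Call $(\mu_n)$ *approximately tight* if for each $\varepsilon>0$ there is a complete set $K_\varepsilon$, with compact subsets $K_{\varepsilon,\delta}$, such that $\liminf\mu_n((K_{\varepsilon,\delta})^\delta)\ge1-\varepsilon$ for all $\delta>0$. This is equivalent to asymptotic tightness, and to precompactness with a uniformly tight set of limits.
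* **[A, Theorem 1.4].** Let $X$ be locally path-connected. Suppose there are complete sets $K_\varepsilon\subset X$, with compact subsets $K_{\varepsilon,\delta}$, such that all curves lie in $(K_{\varepsilon,\delta})^\delta$ with probability at least $1-\varepsilon$, for all laws outside a precompact subfamily depending on $\varepsilon,\delta$. Then precompactness, regularity, and weak regularity at every point are equivalent.
* **[A, Theorem 1.5].** In $\mathbb R^d$, regularity is equivalent to $q(x,r,R)=o(r^{d-1})$ as $r\to0$, for all $x,R$.

### 1.3 New results

We strengthen all three theorems.

Let $\pi:S\to T$ be a uniformly continuous map of metric spaces. Call $Z\subset S$ *$\pi$-complete* if every Cauchy sequence in $Z$ whose image converges in $T$ has a limit in $Z$. For laws $\mu_n$ on $S$, consider two conditions.

**(A1)** For all $\varepsilon,\delta>0$ there is a finite $F\subset S$ with $\liminf\mu_n(F^\delta)\ge1-\varepsilon$.

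**(A2)** For each $\varepsilon>0$ there is a $\pi$-complete $Z$ with $\liminf\mu_n(Z^\delta)\ge1-\varepsilon$ for all $\delta>0$.

**Theorem 1 (relative approximate tightness).**

(a) *$(\mu_n)$ is asymptotically tight if and only if (A1) and (A2) hold and $(\pi_*\mu_n)$ is asymptotically tight.*

(b) *Assume (A2). Then $(\mu_n)$ is precompact if and only if (A1) holds and $(\pi_*\mu_n)$ is precompact.*

Taking $T$ to be a point recovers [A, Theorem 1.2]. (Its third condition is equivalent to asymptotic tightness by the Prokhorov–Le Cam and portmanteau theorems.) Our proof of (a) is direct, which answers a question raised in the introduction of [A].

Part (b) goes beyond asymptotic tightness. Preiss [P] found a compact set of laws on $\mathbb Q$ that is not uniformly tight. Take a sequence in this set accumulating at all its points. Any laws on $\mathbb Q\times\mathbb R$ with these first marginals and tight second marginals satisfy the conditions of (b) for the first projection. They are not approximately tight.

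For curves, $\pi$ will be the *trace*. For a single curve, put $\operatorname{tr}\gamma=|\gamma|\in\mathcal K(X)$. For collections we also record sizes. Let $X^*=\{o\}\cup(X\times(0,\infty))$, with
$$d((x,s),o)=s,\qquad d((x,s),(y,t))=\min\{\max(d(x,y),|s-t|),\ s+t\},$$
and put
$$\operatorname{tr}\Gamma=\{o\}\cup\bigcup_{\gamma\in\Gamma}|\gamma|\times\{w(\gamma)\}\in\mathcal K(X^*).$$
Both trace maps are 1-Lipschitz. If $X$ is compact, all traces lie in one compact space, so $\operatorname{tr}_*M$ is automatically precompact.

Call $Y\subset X$ *blocking* if it meets every continuum. Call $Y$ *negligible* for $M$ if, for all $R,\varepsilon>0$, each separable subset of $Y$ has a countable cover by balls $B(x_i,r_i)$ with $r_i<R$ and $\sum_iq(x_i,r_i,R)<\varepsilon$.

**Theorem 2 (exact criterion).** *For every metric space $X$, the following are equivalent:*

(i) *$M$ is precompact;*

(ii) *$\operatorname{tr}_*M$ is precompact and $M$ is regular;*

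(iii) *$\operatorname{tr}_*M$ is precompact and $M$ is weakly regular outside a set containing no continuum;*

(iv) *$\operatorname{tr}_*M$ is precompact and some blocking set is negligible.*

The next theorem identifies the obstruction to regularity. Let $\mathcal C(X)\subset\mathcal K(X)$ consist of the continua that are Hausdorff limits of images of curves. For a law $\nu$ on $\mathcal C(X)$, put
$$h_\nu(x,r)=\nu\{C:C\cap B(x,r)\neq\emptyset\},$$
and define $\bar h_\nu$ in the same way with closed balls.

**Theorem 3 (the obstruction is a random continuum).**

(a) *Suppose $\operatorname{tr}_*M$ is precompact or $X$ is proper. If $M$ is not regular, there are $p,\eta>0$ and a separable law $\nu$ on $\mathcal C(X)$ such that*
$$p\,h_\nu(x,r)\le q_M(x,r,R)\qquad(x\in X,\ 0<r<R<\eta).$$

(b) *For every separable law $\nu$ on $\mathcal C(X)$ there is a nonregular $M$, with $\operatorname{tr}_*M$ precompact, such that $q_M(x,r,R)\le\bar h_\nu(x,r)$ for all $x,r,R$.*

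If $X$ is locally path-connected, every continuum $C$ belongs to $\mathcal C(X)$. Indeed, cover $C$ by finitely many small path-connected open sets meeting $C$, and take a curve in their union that visits all of them. Applying (b) to $\nu=\delta_C$ shows that on such spaces the class of exceptional sets in Theorem 2(iii) is the largest possible.

For $s,\eta>0$, define the geometric quantity
$$W_s(\eta)=\inf\sum_i c_ir_i^s .$$
The infimum is over finite families of balls $B(x_i,r_i)$ and weights $c_i\ge0$ that are *admissible*, meaning that
$$\sum_{i:\ |\gamma|\cap B(x_i,r_i)\ne\emptyset}c_i\ge1\quad\text{for every curve $\gamma$ of diameter greater than }\eta.$$

**Theorem 4 (exact exponents).** *Let $X$ be compact and $s>0$. The following are equivalent:*

(i) *every $M$ with $q_M(x,r,R)=O(r^s)$ as $r\to0$, for each fixed $x$ and $R$, is precompact;*

(ii) *$W_s(\eta)=0$ for all $\eta>0$.*

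For explicit thresholds, write
$$\theta_s(x,R)=\liminf_{r\to0}r^{-s}q(x,r,R).$$
The *topological Hausdorff dimension* $\dim_{tH}X$ of [BBE] is the infimum of those $a$ for which $X$ has a basis of open sets whose boundaries have Hausdorff dimension at most $a-1$. It is at most $\dim_HX$.

**Theorem 5 (sharp thresholds).** *Suppose $\operatorname{tr}_*M$ is precompact or $X$ is proper. Each of the following implies that $M$ is regular.*

(a) *$X=\mathbb R^d$, $s=d-1$, and each $\theta_s(\cdot,R)$ is finite everywhere and zero Lebesgue-almost everywhere.*

(b) *$X$ is a second-countable topological surface without boundary, with a length metric inducing its topology, $s=1$, and $\theta_s\equiv0$.*

(c) *$X$ is the standard Sierpiński carpet, $s=\log2/\log3$, and $\theta_s\equiv0$.*

(d) *$X$ is separable, $s>\max(0,\dim_{tH}X-1)$, and $q(x,r,R)=O(r^s)$ for each $x,R$.*

*Cases (a)–(c) are sharp: in each there is a nonregular $M$, with $\operatorname{tr}_*M$ precompact, such that $q\le Kr^s$ for a single constant $K$.*

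Part (a) strengthens [A, Theorem 1.5] and shows that its exponent is optimal. Part (b) does not depend on the Hausdorff dimension of the surface. It applies to almost every realization of the Brownian sphere, a geodesic space homeomorphic to $S^2$ of Hausdorff dimension 4 [L, LP].

## 2. Proof of Theorem 1

The Lindelöf property and the portmanteau theorem give the following fact.

**(L)** If $\mu_n$ converges to a separable law and $\varepsilon>0$, every open cover has a finite subfamily whose union $U$ satisfies $\liminf\mu_n(U)>1-\varepsilon$.

**Proof of (a).** Necessity holds because compact sets are totally bounded, are $\pi$-complete, and have compact images.

For sufficiency, fix $\varepsilon\in(0,1/3)$ and take $Z$ from (A2). Choose a compact $L\subset T$ with $\liminf\pi_*\mu_n(L^\delta)\ge1-\varepsilon$ for all $\delta$. Choose finite sets $F_j$ with $\liminf\mu_n(F_j^{1/j})\ge1-2^{-j}\varepsilon$. The decreasing closed sets
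$$A_m=\{y:\ d(y,Z)\le\tfrac1m,\ \ d(\pi y,L)\le\tfrac1m,\ \ d(y,F_j)\le\tfrac1j\text{ for }1\le j\le m\}$$
satisfy $\liminf_n\mu_n(A_m)\ge1-3\varepsilon$. Put $K=\bigcap_mA_m$.

Any sequence $y_m\in A_m$ is totally bounded. It therefore has a Cauchy subsequence along which $\pi y_m$ converges to a point of $L$. Pick $z_m\in Z$ with $d(y_m,z_m)\le2/m$. Along the subsequence, $z_m$ is Cauchy, and $\pi z_m$ converges by uniform continuity. Hence $z_m$ converges along it, and so does $y_m$. The limit lies in $K$.

It follows that $K$ is compact. Also, every open $G\supset K$ contains some $A_m$, since otherwise we could choose $y_m\in A_m\setminus G$. Thus $\liminf\mu_n(G)\ge1-3\varepsilon$.

**Proof of (b), necessity.** Continuous maps preserve precompactness, so it remains to prove (A1). Suppose it fails for some $\varepsilon,\delta$.

For any finite $F$, infinitely many $n$ satisfy $\mu_n(F^\delta)<1-\varepsilon$, and (L) applies to a convergent subsequence of these. We can therefore choose increasing indices $n_k$ and increasing finite sets $F_k$ with
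$$\mu_{n_k}(F_{k-1}^\delta)<1-\varepsilon,\qquad \mu_{n_k}(F_k^{\delta/2})\ge1-\varepsilon/2 .$$
Let $\mu$ be a subsequential limit of $(\mu_{n_k})$, and let $F=\bigcup_kF_k$. Portmanteau gives $\mu(F_j^\delta)\le1-\varepsilon$ for every $j$, so $\mu(F^\delta)\le1-\varepsilon$. It also gives $\mu(\overline{F^{\delta/2}})\ge1-\varepsilon/2$. These bounds contradict each other.

**Proof of (b), sufficiency.** The hypotheses pass to subsequences, so it suffices to find one convergent subsequence. We may assume $\pi_*\mu_n\to\lambda$.

Extend $\pi$ to a map $\hat\pi:\hat S\to\hat T$ of the completions, and put $\hat\mu_n(B)=\mu_n(B\cap S)$. This is a law on $\hat S$ whether or not $S$ is Borel in $\hat S$. By (a), applied to a constant map with $Z=\hat S$, the sequence $(\hat\mu_n)$ is asymptotically tight. Pass to a subsequence converging to a tight law $\hat\mu$. Then $\hat\pi_*\hat\mu(B)=\lambda(B\cap T)$ for Borel $B\subset\hat T$.

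Let $K\subset\hat S\setminus S$ be compact. Given $\varepsilon$, take $Z$ from (A2) and let $\bar Z$ be its closure in $\hat S$. Portmanteau gives $\hat\mu(\bar Z)\ge1-\varepsilon$. By $\pi$-completeness, $\bar Z\cap\hat\pi^{-1}(T)\subset S$. The compact set $\hat\pi(K\cap\bar Z)$ therefore misses $T$, so $\hat\mu(K\cap\bar Z)=0$. Hence $\hat\mu(K)\le\varepsilon$, and so $\hat\mu(K)=0$.

By inner regularity, every Borel set disjoint from $S$ is $\hat\mu$-null. Thus $\mu(B\cap S):=\hat\mu(B)$ is a well-defined separable law on $S$. For open $G\subset\hat S$ we have $\liminf\mu_n(G\cap S)\ge\mu(G\cap S)$, so $\mu_n\to\mu$. ∎

The last argument parallels the proof that perfect maps induce perfect maps of $\tau$-smooth laws [B, Theorem 1.3]. We need the following form of that known fact.

**Lemma 6.** *Suppose every sequence in $S$ whose $\pi$-image converges has a convergent subsequence. If $\pi_*\mu_n$ converges to a separable law, then $(\mu_n)$ is precompact.*

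*Proof.* The space $S$ is $\pi$-complete, so (A2) holds. Fix $\delta>0$. Every $t\in T$ has an open neighbourhood whose preimage is covered by finitely many $\delta$-balls. Otherwise there would be a $\delta$-separated sequence whose image tends to $t$. Now (L) gives (A1), and Theorem 1(b) applies. ∎

## 3. Equivalence of (i) and (ii) in Theorem 2

### Crossings

If $d(\Gamma,\Gamma')<\delta<(R-r)/2$, then
$$N_{x,r,R}(\Gamma')\le N_{x,r+\delta,R-\delta}(\Gamma).\tag{1}$$
For single curves, use parametrizations that are uniformly within $\delta$. For collections, note also that a curve crossing $(x,r,R)$ has $w>\delta$, and so is matched.

For fixed $\Gamma$, the right side of (1) equals $N_{x,r,R}(\Gamma)$ when $\delta$ is small. Indeed, only finitely many curves contribute. If one of them has $k$ crossings with disjoint interiors for arbitrarily small $\delta$, taking limits of their endpoints gives $k$ such crossings for $\delta=0$. Hence $N_{x,r,R}$ is well defined on $\mathbf P$ and upper semicontinuous.

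If $q(x_0,r_0,R_0)=p>0$, we can choose $\mu_n\in M$ with
$$\mu_n[N_{x_0,r_0,R_0}\ge n]\ge p-1/n.\tag{2}$$
No law occurs infinitely often here. So if $M$ is a sequence, we may take $(\mu_n)$ to be a subsequence of it.

As in [A], no subsequence of $(\mu_n)$ converges. By portmanteau, a limit would give mass at least $p$ to every set $\{N_{x_0,r_0,R_0}\ge k\}$, and these sets decrease to $\emptyset$. Thus precompactness implies regularity. Since $\operatorname{tr}$ is continuous, (i) implies (ii).

### Traces

For $A\in\mathcal K(X^*)$ and $\eta>0$, let
$$A_\eta=\{x:(x,t)\in A\text{ for some }t\ge\eta\}.$$
This is a compact, possibly empty, subset of $X$. In the single-curve case put $A_\eta=A$. Three properties follow from the definitions.

* **(T1)** Every curve of $\Gamma$ with $w\ge\eta$ lies in $(\operatorname{tr}\Gamma)_\eta$.
* **(T2)** If $d_H(A,A')<\delta\le\eta/2$, then $A'_\eta\subset(A_{\eta/2})^\delta$.
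* **(T3)** If $A^{(k)}\to A$, every sequence $x_k\in A^{(k)}_\eta$ has a subsequence converging to a point of $A_\eta$. Hence $A_\eta\cup\bigcup_kA^{(k)}_\eta$ is compact.

**Lemma 7.** *The space $\mathbf P$ is $\operatorname{tr}$-complete.*

*Proof.* Let $(\Gamma_k)$ be Cauchy with convergent traces. We may assume $d(\Gamma_k,\Gamma_{k+1})<2^{-k}$.

For single curves, successive reparametrization makes the sequence uniformly Cauchy. By (T3), all images lie in one compact subset of $X$. So the sequence converges.

For collections, fix matchings witnessing the distance bounds. They link the curves into disjoint maximal chains $(\gamma_k)$, each indexed by an interval of integers. For a given chain, put $w_k=w(\gamma_k)$ on its interval and $w_k=0$ elsewhere. Then $|w_{k+1}-w_k|\le2^{-k}$. So $w_k$ has a limit $w_\infty$, and $|w_k-w_\infty|\le2^{1-k}$.

If $w_\infty>0$, the chain is infinite, and by (T1) and (T3) it eventually lies in a compact subset of $X$. As above, it converges to a curve $\gamma$, with $w(\gamma)=w_\infty$ and $d(\gamma_k,\gamma)\le2^{1-k}$. Let $\Gamma$ be the multiset of these limits.

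A chain with $w_\infty>2^{2-k}$ passes through one of the finitely many curves of $\Gamma_k$ with $w>2^{1-k}$. Therefore $\Gamma\in\mathfrak P(X)$. Matching along the chains gives $d(\Gamma_k,\Gamma)\le2^{1-k}$. ∎

The next lemma uses the subdivision idea of [AB] and [A]. We compare the random curves with one another, so no connecting paths in $X$ are needed.

**Lemma 8.** *If $(\mu_n)$ is regular and $\operatorname{tr}_*\mu_n$ converges to a separable law, then $(\mu_n)$ satisfies (A1).*

*Proof.* Fix $\varepsilon,\delta>0$. By (L), there is a finite set $\mathcal F$ in the trace space with $\liminf\mu_n[\operatorname{tr}\Gamma\in\mathcal F^{\delta/2}]\ge1-\varepsilon$. Choose a finite $F\subset X$ with $\bigcup_{A\in\mathcal F}A_\delta\subset F^{\delta/2}$. By regularity, for some $k$ the event
$$E=\Big\{\operatorname{tr}\Gamma\in\mathcal F^{\delta/2},\quad\sum_{x\in F}N_{x,\delta,2\delta}(\Gamma)\le k\Big\}$$
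satisfies $\liminf\mu_n(E)\ge1-2\varepsilon$.

Call a member of a collection *large* if $w>2\delta$. In the single-curve case, call every curve large. By (T1) and (T2), every large curve $\gamma$ of any $\Gamma\in E$ lies in $F^\delta$.

Assign a word to $\gamma$ as follows. Start with $t_0=0$. Given $t_j$, choose $x_j\in F$ with $d(\gamma(t_j),x_j)<\delta$. Let $t_{j+1}$ be the first time in $(t_j,1)$ at which $\gamma$ is at distance $2\delta$ from $x_j$. If there is no such time, set $t_{j+1}=1$ and stop.

Every step except possibly the last is a crossing, so the word $x_0x_1\cdots$ has length at most $k+1$. Each large member of a collection makes a crossing, so there are at most $k$ of them. Hence only finitely many multisets of words occur on $E$.

We have $\gamma[t_j,t_{j+1}]\subset\bar B(x_j,2\delta)$. Aligning the subdivision times shows that two curves with the same word are within $4\delta$. The same is then true of two elements of $E$ with the same multiset of words. Thus finitely many balls of radius $5\delta$ cover $E$. ∎

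Under (ii), every sequence from $M$ has a subsequence whose trace laws converge to a separable law. Lemmas 7 and 8 and Theorem 1(b) now give (i).

## 4. Proof of Theorem 3

**(a)** The idea is to select one of $n$ crossings uniformly at random and let $n\to\infty$.

Take $\mu_n$ as in (2). Put $E_n=\{N_{x_0,r_0,R_0}\ge n\}$ and $\eta=(R_0-r_0)/2$. The set
$$\mathcal D=\{C\in\mathcal C(X):\operatorname{diam}C\ge2\eta\}$$
is closed in $\mathcal K(X)$. Adjoin an isolated point $\dagger$ to it. Let $S$ be the set of pairs $(A,C)$, with $A$ in the trace space, such that either $C=\dagger$, or $C\in\mathcal D$ and $C\subset A_\eta$. Give $S$ a product metric. By (T3), the projection $(A,C)\mapsto A$ satisfies the hypothesis of Lemma 6.

To make the selection measurable, we use paracompactness of metric spaces. For fixed $n$, take a locally finite partition of unity $(\phi_i)$ on $\mathbf P$ whose sets $U_i=\{\phi_i>0\}$ are nonempty and have diameter less than $1/n$. Choose $\Gamma_i\in U_i$, with $\Gamma_i\in E_n$ whenever $U_i$ meets $E_n$.

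If $\Gamma_i\in E_n$, fix $n$ distinct minimal crossings of $(x_0,r_0,R_0)$ by $\Gamma_i$. Their images belong to $\mathcal D$ and lie in $\bar B(x_0,R_0)\cap(\operatorname{tr}\Gamma_i)_\eta$. Let $\kappa_i$ be the law of $(\operatorname{tr}\Gamma_i,C)$, where $C$ is the image of one of these crossings, chosen uniformly. If $\Gamma_i\notin E_n$, let $\kappa_i$ be the point mass at $(\operatorname{tr}\Gamma_i,\dagger)$. Define a law on $S$ by
$$\rho_n(B)=\int\sum_i\phi_i(\Gamma)\,\kappa_i(B)\ \mu_n(d\Gamma).$$
The integrand is continuous for every $B$. By construction, $\rho_n[C\ne\dagger]\ge\mu_n(E_n)\ge p-1/n$.

Along a subsequence, the second marginals of $\rho_n$ converge to a separable law $\rho$ on $\mathcal D\cup\{\dagger\}$. If $X$ is proper, this follows from compactness of $\bar B(x_0,R_0)$. Otherwise, pass to a subsequence along which $\operatorname{tr}_*\mu_n$ converges to a separable law. The first marginals of $\rho_n$ have the same limit, because integrals of bounded 1-Lipschitz functions differ by at most $1/n$. Lemma 6 then applies.

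We have $\rho(\mathcal D)\ge p$. Set $\nu=\rho(\,\cdot\mid\mathcal D)$.

Fix $x\in X$ and $0<r'<r<R<\eta$. The set $O=\{C\in\mathcal D:C\cap B(x,r')\ne\emptyset\}$ is open. No member of $\mathcal D$ is contained in $B(x,\eta)$. So each selected crossing whose image lies in $O$ is also a crossing of $(x,r',\eta)$. For large $n$, all $i$ and all $\Gamma\in U_i$, inequality (1) gives
$$\kappa_i[C\in O]\le\frac{N_{x,r',\eta}(\Gamma_i)}n\le\frac{N_{x,r,R}(\Gamma)}n .$$
Consequently, for every $k$,
$$\rho_n[C\in O]\le\frac kn+\sup_{\mu\in M}\mu[N_{x,r,R}\ge k].$$
Let $n\to\infty$, using portmanteau, and then let $k\to\infty$. We obtain $p\,h_\nu(x,r')\le\rho(O)\le q(x,r,R)$. Finally, let $r'\uparrow r$.

**(b)** Images of nonconstant curves are dense in $\mathcal C(X)$, and $\nu$ is separable. So there are finitely supported laws $\nu_n\to\nu$ carried by such images. For each atom of $\nu_n$, choose a curve with that image and run along it back and forth $n$ times. This defines a law $\mu_n$ on curves, or on one-element collections. The trace is a continuous function of the image, so $M=\{\mu_n\}$ has precompact traces.

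Removing finitely many laws does not change $q_M$, and meeting $\bar B(x,r)$ is a closed condition on compact sets. Hence
$$q_M(x,r,R)\le\limsup_n\bar h_{\nu_n}(x,r)\le\bar h_\nu(x,r).$$

Choose $C_0$ in the support of $\nu$, a point $x\in C_0$, and radii $r<R$ with $C_0\not\subset\bar B(x,R)$. The continua meeting both $B(x,r)$ and $X\setminus\bar B(x,R)$ form an open neighbourhood $O$ of $C_0$. Since $\mu_n[N_{x,r,R}\ge n]\ge\nu_n(O)$, we get $q_M(x,r,R)\ge\nu(O)>0$. ∎

## 5. Negligible sets and the rest of Theorem 2

Countable unions of negligible sets are clearly negligible.

**Lemma 9.** *Suppose $\operatorname{tr}_*M$ is precompact or $X$ is proper. If some blocking set $Y$ is negligible, then $M$ is regular.*

*Proof.* Otherwise, take $p,\eta,\nu$ from Theorem 3(a) and fix $R<\eta$. Let $V$ be the union of the continua in a separable set carrying $\nu$. Then $V$ is separable. Cover $Y\cap V$ by balls with $\sum_iq(x_i,r_i,R)<p$. Almost every continuum meets one of these balls, so
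$$p\le p\sum_ih_\nu(x_i,r_i)\le\sum_iq(x_i,r_i,R)<p,$$
a contradiction. ∎

**End of the proof of Theorem 2.** Trivially (ii) implies (iii). The set of weakly regular points is negligible by the Lindelöf property, and under (iii) it is blocking. So (iii) implies (iv). Lemma 9 shows that (iv) implies (ii). ∎

**Lemma 10.** *Let $s\ge0$. A set $Y$ is negligible in either of the following cases.*

(a) *Its Hausdorff measure $\mathcal H^s(Y)$ is zero, $s>0$, and $q(x,r,R)=O(r^s)$ for each $x\in Y$ and each $R$.*

(b) *There is a finite Borel measure $m$ with $\liminf_{r\to0}r^{-s}m(B(x,r))>0$ for all $x\in Y$, and each $\theta_s(\cdot,R)$ is finite on $Y$ and zero $m$-almost everywhere on $Y$.*

*Proof.* Fix $R,\varepsilon>0$.

(a) The set $Y$ is the union, over integers $k>1/R$, of
$$Y_k=\{x\in Y:q(x,r,R)\le kr^s\text{ for all }r\le1/k\}.$$
Since $\mathcal H^s(Y_k)=0$, we can cover $Y_k$ by balls centred in $Y_k$ with $r_i\le1/k$ and $\sum r_i^s<\varepsilon2^{-k}/k$. The sum of $q$ over all these balls is less than $\varepsilon$.

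(b) The function
$$D(x)=\liminf_{r\to0}\frac{q(x,5r,R)}{m(B(x,r))}$$
is finite on $Y$ and vanishes $m$-almost everywhere there.

Suppose $D<a$ on $Y'\subset Y$, and let $G\supset Y'$ be open. Around each $x\in Y'$, choose a ball $B(x,r)\subset G$ with $5r<R$ and $q(x,5r,R)\le a\,m(B(x,r))$. The $5r$-covering lemma gives a disjoint subfamily whose fivefold enlargements cover $Y'$. This subfamily is countable, since its balls have positive measure. The sum of $q$ over the enlargements is at most $a\,m(G)$.

Apply this to $Y\cap\{D=0\}$ with $a=\varepsilon$ and $G=X$. Apply it also to each null set $Y\cap\{0<D<k\}$ with $a=k$ and $m(G)<\varepsilon2^{-k}/k$. The total is at most $\varepsilon(m(X)+1)$. ∎

**Theorem 2 contains [A, Theorem 1.4].** Assume the containment condition of that theorem, and take a sequence from a weakly regular $M$. If infinitely many terms lie in one exceptional subfamily, there is a convergent subsequence. Otherwise, for each $\varepsilon,\delta$, the trace eventually lies in $L^\delta$ with probability at least $1-\varepsilon$. Here $L$ is the compact set
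$$K_{\varepsilon,\delta}\qquad\text{or}\qquad\{o\}\cup\big(K_{\varepsilon,\delta}\times(0,\operatorname{diam}K_{\varepsilon,\delta}+\delta]\big),$$
for curves and collections respectively. Such a trace is within $\delta$ of the compact set $\mathcal K(L)$, which lies in the complete space $\mathcal K(K_\varepsilon)$ or $\mathcal K(K_\varepsilon^*)$. By Theorem 1(a) the trace laws are asymptotically tight, so Theorem 2 applies. Conversely, our proof that precompactness implies regularity did not use separability of limits.

## 6. Proof of Theorem 4

**(i) implies (ii).** The duality used here is in the spirit of Howroyd's proof of Frostman's lemma [H] and of the duality between modulus and measures on curves [ADS].

Suppose $W=W_s(\eta)>0$. Then curves of diameter greater than $\eta$ exist; call them *long*. Also $W<\infty$, since one ball covers $X$. List the balls $B_i=B(x_i,r_i)$ with rational radii and centres in a countable dense set.

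Fix $n$. Long curves have only finitely many intersection patterns with $B_1,\dots,B_n$. For any probability vector $(a_i)_{i\le n}$,
$$v:=\min_{\gamma\text{ long}}\ \sum_{i\le n}a_ir_i^{-s}\,\mathbf 1\{|\gamma|\cap B_i\ne\emptyset\}\le\frac1W .$$
Indeed, if $v>0$, the weights $c_i=a_ir_i^{-s}/v$ are admissible and have cost $1/v$.

By the minimax theorem for finite games, there is a finitely supported law $\nu_n$ on images of long curves with $h_{\nu_n}(x_i,r_i)\le r_i^s/W$ for all $i\le n$. Let $\nu$ be a subsequential limit on the compact space $\{C\in\mathcal C(X):\operatorname{diam}C\ge\eta\}$. By portmanteau, $\nu$ satisfies this bound for every $i$.

Each $\bar B(x,r)$ lies in some $B_i$ with $r_i\le2r$, so $\bar h_\nu(x,r)\le(2r)^s/W$. Theorem 3(b) gives a nonregular family with $q=O(r^s)$. By Theorem 2 it is not precompact, so (i) fails.

**(ii) implies (i).** Suppose $q_M=O(r^s)$ for each $x,R$, but $M$ is not precompact. By Theorems 2 and 3(a), there is a law $\nu$ on $\mathcal C(X)$ with $h_\nu(x,r)=O(r^s)$ for each $x$. The increasing sets
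$$H_k=\{x:h_\nu(x,r)\le kr^s\text{ for all }r>0\}$$
cover $X$. They are closed, because $h_\nu(x,r)\le h_\nu(y,r+d(x,y))$.

Let $\Omega_k$ consist of those $C\in\mathcal C(X)$ for which every neighbourhood of $C\cap H_k$ contains a curve of diameter greater than $1/k$.

*The sets $\Omega_k$ cover $\mathcal C(X)$.* Given $C$, Baire's theorem provides $k$, a point $x\in C$ and $0<u<\frac12\operatorname{diam}C$ with $C\cap\bar B(x,u)\subset H_k$. Increase $k$ so that $1/k<u$. Take curves whose images converge to $C$. Their distances to $x$ tend to zero, and eventually they are not contained in $\bar B(x,u)$. So eventually they have subcurves in $\bar B(x,u)$ of diameter greater than $1/k$. By compactness, these subcurves eventually lie in any given neighbourhood of $C\cap\bar B(x,u)$. Thus $C\in\Omega_k$.

*Each $\Omega_k$ is null.* Take a family admissible for $W_s(1/k)$, and let $I$ be the set of $i$ for which $B(x_i,2r_i)$ meets $H_k$. For $i\in I$ we have $h_\nu(x_i,2r_i)\le k(4r_i)^s$.

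For $C\in\Omega_k$, apply admissibility to a curve of diameter greater than $1/k$ lying within $\min_i r_i$ of $C\cap H_k$. This gives
$$\sum_{i\in I}c_i\,\mathbf 1\{C\cap B(x_i,2r_i)\ne\emptyset\}\ge1 .$$
By Markov's inequality, the outer $\nu$-measure of $\Omega_k$ is at most $k4^s\sum_ic_ir_i^s$. Taking the infimum and using (ii), it is zero.

Thus $\mathcal C(X)$ is a countable union of null sets, a contradiction. ∎

## 7. Proof of Theorem 5

By Lemma 9, regularity follows once we find a negligible blocking set. By Theorem 3(b), sharpness follows once we find a law $\nu$ on $\mathcal C(X)$ with $\bar h_\nu\le Kr^s$.

**(a) Euclidean space.** Since $\theta_s$ is nonincreasing in $R$, there is one Borel null set outside which $\theta_s(\cdot,R)=0$ for all $R$. By Fubini's theorem, for each coordinate $i$ there is a countable dense set of values $t$ such that $\{x_i=t\}$ meets this null set in a set of $(d-1)$-dimensional measure zero.

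These hyperplanes are negligible, by Lemma 10(b) applied to their unit cubes. Their union is blocking, because some coordinate projection of any continuum is a nondegenerate interval.

For sharpness, take $C=[0,1]\times\{U\}$ with $U$ uniform in $[0,1]^{d-1}$. Then $\bar h_\nu\le(2r)^{d-1}$. For $d\ge2$, a deterministic segment shows that the finiteness assumption cannot be dropped either.

**(b) Surfaces.** Join each pair of distinct points $y,z$ of a countable dense set by a path of length at most $2d(y,z)$. Each path is negligible by Lemma 10(b), with $m$ the image of arclength measure. Let $Y$ be their union. We show that $Y$ is blocking.

Let $C$ be a continuum. Choose a chart $\varphi:\mathbb R^2\to U$ with $\varphi(0)\in C$ and $C\not\subset U$. The image of the unit circle can be uniformly approximated by loops made of the chosen paths. Choose such a loop $\ell\subset U$ which, in the chart, is uniformly within $1/2$ of the parametrized unit circle.

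The winding number of $\ell$, extended by zero outside $U$, is locally constant on $X\setminus\ell$. It equals $1$ at $\varphi(0)$ and $0$ on $C\setminus U$. Since $C$ is connected, it meets $\ell\subset Y$.

For sharpness, take a closed topological square $Q\subset X$. Let $f$ be the distance to its left side, and let $b>0$ be the distance between its left and right sides.

For $0<t<b$, the compact set $Q\cap\{f=t\}$ has a component $C_t$ joining the top to the bottom. Otherwise it would split into two disjoint compact sets, the first missing the bottom and the second missing the top. There would then be a continuous $g$ on $Q$ equal to $1$ on the top and the first set, and equal to $-1$ on the bottom and the second set. The Poincaré–Miranda theorem would give a common zero of $f-t$ and $g$, which is impossible.

The continua $C_t$ have diameters bounded below. They belong to $\mathcal C(X)$, since $X$ is locally path-connected. Let $\nu$ be a subsequential limit, on $\mathcal K(Q)$, of the uniform laws on $\{C_{jb/n}:1\le j<n\}$. Since $f$ is 1-Lipschitz, a ball of radius $r$ meets at most $2rn/b+1$ of these continua. Portmanteau gives $h_\nu(x,r)\le2r/b$ for all $x,r$. The same bound follows for $\bar h_\nu$.

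**(c) The carpet.** Each line $\{x_i=(k+\frac12)3^{-n}\}$ meets the carpet in finitely many scaled middle-thirds Cantor sets. Their natural measures give mass comparable to $r^s$ to small balls centred on them. So these sets are negligible by Lemma 10(b). Their union is blocking, as in (a).

For sharpness, take $C=\{U\}\times[0,1]$, where $U$ has the natural measure on the middle-thirds Cantor set. This segment lies in the carpet, and $\bar h_\nu\le Kr^s$.

**(d) General spaces.** By the definition of $\dim_{tH}$ and separability, $X$ has a countable basis whose boundaries are $\mathcal H^s$-null. The union of these boundaries is negligible by Lemma 10(a). Every continuum meets some basis element without being contained in it, and so meets its boundary. The union is therefore blocking. ∎

## References

[A] O. Abuzaid, *Precompactness of sequences of random variables and random curves revisited*, arXiv:2505.17976.

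[AB] M. Aizenman and A. Burchard, *Hölder regularity and dimension bounds for random curves*, Duke Math. J. 99 (1999).

[ADS] L. Ambrosio, S. Di Marino and G. Savaré, *On the duality between $p$-modulus and probability measures*, arXiv:1311.1381.

[B] T. Banakh, *The topology of spaces of probability measures, I*, Mat. Stud. 5 (1995), 65–87; arXiv:1112.6161.

[BBE] R. Balka, Z. Buczolich and M. Elekes, *A new fractal dimension: the topological Hausdorff dimension*, arXiv:1108.4292.

[H] J. D. Howroyd, *On dimension and on the existence of sets of finite positive Hausdorff measure*, Proc. London Math. Soc. 70 (1995).

[KS] A. Kemppainen and S. Smirnov, *Random curves, scaling limits and Loewner evolutions*, Ann. Probab. 45 (2017).

[L] J.-F. Le Gall, *The topological structure of scaling limits of large planar maps*, Invent. Math. 169 (2007).

[LP] J.-F. Le Gall and F. Paulin, *Scaling limits of bipartite planar maps are homeomorphic to the 2-sphere*, Geom. Funct. Anal. 18 (2008).

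[P] D. Preiss, *Metric spaces in which Prohorov's theorem is not valid*, Z. Wahrsch. Verw. Gebiete 27 (1973).

[VW] A. W. van der Vaart and J. A. Wellner, *Weak Convergence and Empirical Processes*, Springer, 1996.
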